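\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title[A short proof of the Sewing lemma]
{A short proof of the Sewing lemma for $0<\gamma\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sewing lemma, rough paths, random dyadic grids}

\begin{document}

\begin{abstract}
We give a short proof of the Sewing lemma of Broux and Zambotti for
$\gamma\in(0,1]$. The integral up to time $t$ is obtained by summing the germ
along a chain of points converging to $t$ and averaging over a random shift of
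the dyadic grid. The argument yields a linear and continuous Sewing map, with
smaller constants than the original ones. It also applies to every Dini
modulus, and to germs which are not even measurable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In Lyons' theory of rough paths \cite{Lyo98}, an integral
$I_t=\int_0^tX_u\,{\rm d}Y_u$ is specified by a local approximation $A_{s,t}$
of its increments, called a germ. For instance, Young's integral \cite{You36}
corresponds to $A_{s,t}=X_s(Y_t-Y_s)$. The passage from $A$ to $I$ is the
object of the Sewing lemma of Gubinelli \cite{Gub04} and Feyel--de La Pradelle
\cite{FP06}: if $\gamma>1$ and
\[
|A_{s,t}-A_{s,u}-A_{u,t}|\lesssim|t-s|^\gamma,\qquad s\le u\le t,
\]
then exactly one function $I$ with $I_0=0$ satisfies
$|I_t-I_s-A_{s,t}|\lesssim|t-s|^\gamma$.

For $\gamma\in(0,1]$ the Riemann sums of $A$ may diverge, and uniqueness
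fails. Broux and Zambotti \cite{BZ22} proved that $I$ exists nevertheless, with
a logarithmic loss at $\gamma=1$, and that it can be chosen to depend linearly
on $A$. They deduced a continuous version of the Lyons--Victoir extension
theorem \cite{LV07}, see also \cite{TZ20}.

Their proof defines $I$ recursively on the dyadic numbers. It bounds the
remainder by three successive inductions: for neighbouring dyadic points, then
across a fixed number $k_0>1/\gamma$ of generations, then across all
generations. A density argument concludes. A second proof
\cite[Section~5]{BZ22} relies on the Reconstruction Theorem \cite{Hai14,CZ20}
and needs an additional H\"older bound on $A$. The recent semigroup version of
Li and Gao \cite{LG26} builds on the dyadic construction of \cite{BZ22}.

The purpose of this paper is to replace these inductions and the density
argument by the computation of one probability. Given a dyadic grid, we travel
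from $0$ to $t$ through the nested cells which contain $t$, and add up the
values of $A$ along the way. The routes to $s$ and to $t$ coincide until the
grid separates these two points. If this happens at scale $\ell$, then the
difference of the two sums is $A_{s,t}+O(\ell^\gamma)$. For a fixed grid, $\ell$
may be much larger than $h=t-s$. For a randomly shifted grid, however,
separation at scale $\ell$ has probability at most $h/\ell$, so that the mean
error is at most of order
\[
\sum_{\ell\ \mathrm{dyadic}}\ell^\gamma\min(1,h/\ell).
\]
This is $O(h^\gamma)$ if $\gamma<1$. If $\gamma=1$, all scales above $h$
contribute equally, which accounts for the logarithm.

The ingredients are classical. Summing along dyadic approximations of a point
is Kolmogorov's chaining. Averaging over translates of the dyadic grid is the
device of Garnett and Jones \cite{GJ82}, which has been applied to H\"older
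functions in \cite{GN13}. Random partitions which rarely separate nearby points
are used by Bartal \cite{Bar96} to approximate metric spaces by trees, and by
Lee and Naor \cite{LN05} to build linear extension operators for Lipschitz
maps. We are not aware of an earlier use of this averaging in a proof of the
Sewing lemma.

The whole proof is in Section~\ref{sec:sewing} and uses none of the results
just quoted. In Section~\ref{sec:map} we read off the continuity of the Sewing
map. In Section~\ref{sec:comparison} we check that the versions of the theorem
in \cite{BZ22} with general control functions and with explicit constants are
recovered without loss.

\section{Sewing lemmas}\label{sec:sewing}

Fix $T>0$ and let $\Delta_T^n$ be the set of non-decreasing $n$-tuples in
$[0,T]$. We write
\[
\delta I_{s,t}:=I_t-I_s,\qquad
\delta A_{s,u,t}:=A_{s,t}-A_{s,u}-A_{u,t},\qquad
\ell_n:=T2^{-n}.
\]

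\subsection{Statement of the result}

Set $\omega_\gamma(h):=h^\gamma$ for $0<\gamma<1$, and
$\omega_1(h):=h(1+|\log h|)$ with $\omega_1(0):=0$. The theorem to be proved is
the following.

\begin{theorem}[{Sewing lemma for $0<\gamma\le1$, \cite[Theorem~2.2]{BZ22}}]
\label{thm:sewing}
Let $0<\gamma\le1$. Suppose that $A\colon\Delta_T^2\to\R$ satisfies, for some
$M\ge0$,
\[
|\delta A_{s,u,t}|\le M(t-s)^\gamma,\qquad(s,u,t)\in\Delta_T^3.
\]
Then there is a function $I\colon[0,T]\to\R$, depending linearly on $A$, such
that $I_0=0$ and
\begin{equation}\label{eq:sewing}
|I_t-I_s-A_{s,t}|\le K_\gamma M\,\omega_\gamma(t-s),\qquad(s,t)\in\Delta_T^2,
\end{equation}
where
\[
K_\gamma:=\frac{3\cdot2^\gamma}{1-2^{-\gamma}}+\frac{6}{2^{1-\gamma}-1}
\quad\text{if }\gamma<1,\qquad K_1:=12(1+|\log T|).
\]
\end{theorem}

\begin{remark}
In \cite[Theorem~2.2]{BZ22} the germ $A$ is also assumed to be continuous,
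which we shall not need. The logarithm in $\omega_1$ cannot be removed, see
\cite[Section~3.2]{BZ22}.
\end{remark}

\subsection{The main estimate}

Nothing in the argument is specific to powers, so we work with a general
modulus.

\begin{definition}[Dini modulus]
A Dini modulus is a non-decreasing function $V\colon[0,T]\to\R_+$ such that
$\sum_{n\ge0}V(\ell_n)<\infty$. We then set
\[
\widehat V(h):=3\sum_{n\ge0}V(\ell_n)\min\Big(1,\frac{h}{\ell_{n+1}}\Big),
\qquad h\in[0,T].
\]
\end{definition}

\begin{example}\label{ex:power}
If $V(h)=h^\gamma$ with $0<\gamma\le1$, then
$\widehat V\le K_\gamma\omega_\gamma$. Indeed, given $h\in(0,T]$, choose
$r\ge0$ with $h\le\ell_r<2h$. Then
\[
\widehat V(h)=3\sum_{n\ge r}\ell_n^\gamma+6h\sum_{n<r}\ell_n^{\gamma-1}.
\]
The first sum is at most $(2h)^\gamma/(1-2^{-\gamma})$. The second is at most
$h^{\gamma-1}/(2^{1-\gamma}-1)$ if $\gamma<1$, and equals $r\le\log_2(T/h)$ if
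$\gamma=1$.
\end{example}

Theorem~\ref{thm:sewing} is therefore the case $V(h)=Mh^\gamma$ of the next
result.

\begin{theorem}\label{thm:main}
Let $V$ be a Dini modulus and let $A\colon\Delta_T^2\to\R$ be any function with
$|\delta A_{s,u,t}|\le V(t-s)$ on $\Delta_T^3$. Then there is
$I\colon[0,T]\to\R$ such that $I_0=0$ and
\[
|I_t-I_s-A_{s,t}|\le\widehat V(t-s),\qquad(s,t)\in\Delta_T^2.
\]
It is given by a formula which is linear in $A$ and does not involve $V$.
\end{theorem}

\begin{proof}
A Dini modulus vanishes at $0$, so $A_{t,t}=-\delta A_{t,t,t}=0$, which settles
the case $s=t$. Extend $A$ to $[0,T]^2$ by $A_{t,s}:=-A_{s,t}$. Then
$|\delta A_{x,y,z}|=|A_{x,y}+A_{y,z}+A_{z,x}|$ is symmetric in $x,y,z$, and
hence at most $V(\ell_n)$ whenever these points lie in an interval of length
$\ell_n$.

\smallskip
\textit{Step 1: the grid.}
Let $\theta$ be uniformly distributed on $[0,T]$. The only \emph{$0$-cell} is
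$[0,T]$, and for $n\ge1$ the \emph{$n$-cells} are the non-empty sets
\[
[\theta+k\ell_n,\,\theta+(k+1)\ell_n)\cap[0,T],\qquad k\in\Z.
\]
Each of these partitions of $[0,T]$ refines the previous one. For $n\ge1$, every
$n$-cell contains exactly one multiple of $\ell_n$ (namely $0$ or $T$, if the
cell has been truncated). Given $t\in[0,T]$, set $t_0:=0$, and for $n\ge1$ let
$t_n$ be the multiple of $\ell_n$ in the $n$-cell of $t$. This is a step
function of $\theta$.

\smallskip
\textit{Step 2: definition of $I$.}
Consider the sums
\[
S^n_t:=A_{t_0,t_1}+\dots+A_{t_{n-1},t_n}+A_{t_n,t},\qquad n\ge0.
\]
We have $S_t^n-S_t^{n+1}=\delta A_{t_n,t_{n+1},t}$, and these three points lie
in the $n$-cell of $t$. Hence $S_t^n$ converges to a limit $S_t$, and
\begin{equation}\label{eq:tail}
|S_t-S_t^n|\le\sum_{k\ge n}V(\ell_k).
\end{equation}
As a uniform limit of step functions of $\theta$, $S_t$ is bounded and
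measurable. We set
\begin{equation}\label{eq:def}
I_t:=\E[S_t].
\end{equation}
This is linear in $A$, and $I_0=0$.

\smallskip
\textit{Step 3: the Sewing bound.}
Fix $s<t$ and let $N=N(\theta)$ be the largest $n$ such that $s$ and $t$ lie in
the same $n$-cell. Since $s_n=t_n$ for all $n\le N$,
\[
S_t^N-S_s^N-A_{s,t}=\delta A_{t_N,s,t},
\]
and the right-hand side has absolute value at most $V(\ell_N)$. Applying
\eqref{eq:tail} to $s$ and to $t$, we obtain
\begin{equation}\label{eq:pathwise}
|S_t-S_s-A_{s,t}|\le3\sum_{n\ge0}V(\ell_n)\,\mathbf 1_{\{N\le n\}}.
\end{equation}
Now $N\le n$ if and only if $\theta+\ell_{n+1}\Z$ meets $(s,t]$. Since $\theta$
is uniformly distributed modulo $\ell_{n+1}$,
\begin{equation}\label{eq:prob}
\mathbb P(N\le n)=\min\Big(1,\frac{t-s}{\ell_{n+1}}\Big).
\end{equation}
Taking expectations in \eqref{eq:pathwise} gives the result.
\end{proof}

\begin{remark}[A causal variant]
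If $A$ is continuous, one may instead take for $t_n$ the left endpoint of the
$n$-cell of $t$. Each $S_t^n$ is then a bounded Borel function of $\theta$, and
the estimates are unchanged. In this case $0=t_0\le t_1\le\dots\le t$, so the
extension of $A$ is unnecessary and $I_t$ depends only on the values of $A$ on
$\Delta_t^2$. The construction of \cite{BZ22} does not have this property, see
\cite[Remark~2.9]{BZ22}. One cannot go further and make $I_t-I_s$ depend only
on the restriction of $A$ to $[s,t]^2$: Chevyrev and Ferrucci \cite{CF26} have
shown that no linear Sewing map is local for $\gamma\le1$.
\end{remark}

\section{Continuity of the Sewing map}\label{sec:map}

The applications to rough paths use Theorem~\ref{thm:sewing} in the form of a
bounded right inverse of $\delta$. Let $\mathcal Z^\gamma$ be the space of
functions $B=\delta A$, with $A\in\mathcal C(\Delta_T^2)$, for which
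\[
\|B\|_\gamma:=\sup_{0\le s<u<t\le T}\frac{|B_{s,u,t}|}{(t-s)^\gamma}<\infty.
\]

\begin{theorem}[{Sewing map, cf.\ \cite[Theorem~3.2]{BZ22}}]\label{thm:map}
For $0<\gamma\le1$ there is a linear map
$\Lambda\colon\mathcal Z^\gamma\to\mathcal C(\Delta_T^2)$ such that
$\delta\Lambda B=B$ and
\[
|(\Lambda B)_{s,t}|\le K_\gamma\|B\|_\gamma\,\omega_\gamma(t-s),
\qquad(s,t)\in\Delta_T^2.
\]
\end{theorem}

\begin{proof}
Let $B=\delta A$ with $A$ continuous. By continuity, the hypothesis of
Theorem~\ref{thm:sewing} holds on all of $\Delta_T^3$ with $M=\|B\|_\gamma$.
Define $I$ by \eqref{eq:def} and put $R:=A-\delta I$. Then $\delta R=B$, and
\eqref{eq:sewing} is the required bound on $R$. Since $A$ is uniformly
continuous and vanishes on the diagonal, \eqref{eq:sewing} also shows that $I$,
and hence $R$, is continuous.

If $\delta A=0$, then $A=\delta f$ with $f_t:=A_{0,t}$. Every sum $S_t^n$ then
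telescopes to $f_t-f_0$, so that $R=0$. The linear map $A\mapsto R$ therefore
factors through $B=\delta A$, and we set $\Lambda B:=R$.
\end{proof}

\begin{remark}[Unordered times]
Suppose that $A$ is given and continuous on $[0,T]^2$, with
$|\delta A_{s,u,t}|\le M(|t-u|\vee|u-s|)^\gamma$ for all $s,u,t$. Construct $I$
from the restriction of $A$ to $\Delta_T^2$. As observed in
\cite[Section~3.3]{BZ22}, the function $R=A-\delta I$ satisfies
$R_{t,s}=-R_{s,t}-\delta A_{s,t,s}$. Hence
$|R_{s,t}|\le(K_\gamma+1)M\omega_\gamma(|t-s|)$ on the whole square. This is
the form of the result used for the Lyons--Victoir extension in
\cite[Section~4]{BZ22}.
\end{remark}

\section{Averaging versus recursion}\label{sec:comparison}

We finally compare our bounds and our function $I$ with the earlier ones.
Nothing in this section is needed for the proofs above.

\subsection{Control functions}

Let $V\colon[0,T]\to\R_+$ be non-decreasing with $V(0)=0$, and let $k_0\ge0$ be
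an integer. In \cite[Definition~2.6]{BZ22} one sets $\bar V_{(k_0)}(0):=0$ and,
for $\ell_{r+1}<h\le\ell_r$,
\begin{align*}
\bar V_{(k_0)}(h):={}&(k_0+1)\sum_{m\ge0}2^{m+1}V(\ell_{r+mk_0})\\
&+\sum_{m\ge0}\sum_{k=0}^{k_0}\sum_{l=1}^{r+mk_0+k}
2^{m+1-r-mk_0-k+l}\,V(\ell_{l-1}),
\end{align*}
and $V$ is called a $k_0$-control function if these numbers are all finite. For
such $V$, and for $|\delta A_{s,u,t}|\le V(t-s)$,
\cite[Theorem~2.8]{BZ22} provides $I$ with $I_0=0$ and
$|I_t-I_s-A_{s,t}|\le\bar V_{(k_0)}(t-s)$ at dyadic times. If moreover $A$ is
continuous and $\bar V_{(k_0)}(0+)=0$, it gives the bound $W(t-s)$ at all times,
for any continuous $W\ge\bar V_{(k_0)}$. Both assertions follow from
Theorem~\ref{thm:main} and the next inequality.

\begin{prop}
Every $k_0$-control function $V$ is a Dini modulus, and
$\widehat V\le\frac34\bar V_{(k_0)}$.
\end{prop}

\begin{proof}
If $k_0=0$, finiteness of the first series forces $V=0$. If $k_0\ge1$, every
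integer $i\ge0$ occurs as $mk_0+k$ in the second series. Discarding the first
series and the factors $2^m$, and writing $n=l-1$, we find for
$\ell_{r+1}<h\le\ell_r$
\[
\bar V_{(k_0)}(h)\ge\sum_{i\ge0}\ \sum_{0\le n<r+i}2^{2+n-r-i}\,V(\ell_n)
=4\sum_{n\ge0}V(\ell_n)\min(1,2^{n+1-r}).
\]
Thus $\sum_nV(\ell_n)<\infty$, and it remains to note that
$h/\ell_{n+1}\le2^{n+1-r}$.
\end{proof}

The converse fails. The Dini modulus $V(h)=(1+\log_2(T/h))^{-2}$ makes the
first series in $\bar V_{(k_0)}$ diverge for every $k_0$.

\subsection{Constants}

In \cite[Theorem~3.2]{BZ22}, the role of $K_\gamma$ is played by
$C_1=\frac{96}{\log2}(1+|\log T|)$ and, for $\gamma<1$, by
\[
C_\gamma=\frac{2^{\gamma+1}}{1-2^{1-\gamma(\lfloor1/\gamma\rfloor+1)}}
\Big(2+\lfloor1/\gamma\rfloor+\frac2D\Big),
\]
where $D:=(2^{1-\gamma}-1)(1-2^{-\gamma})$. Clearly $K_1<C_1$. For $\gamma<1$,
the inequality $2^\gamma+2^{1-\gamma}\ge2\sqrt2$ gives
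\[
K_\gamma=\frac{3(4-2^\gamma-2^{1-\gamma})}{D}<\frac4D<C_\gamma.
\]

\subsection{The midpoint rule}

The average \eqref{eq:def} can be computed. Let $n\ge1$, let $a<b$ be
consecutive multiples of $\ell_n$ in $[0,T]$, and let $c$ be their midpoint. For
$t\in[a,c]$ put $p:=(t-a)/\ell_n$. By \eqref{eq:prob}, applied to $a$ and $t$,
the pair $(t_n,t_{n+1})$ takes the values $(b,c)$, $(a,c)$, $(a,a)$ with
probabilities $p$, $p$, $1-2p$. The case $t\in[c,b]$ is symmetric, so that
\[
\E[A_{t_n,t_{n+1}}]=\frac{\min(t-a,\,b-t)}{\ell_n}\,(A_{a,c}-A_{c,b}),
\qquad t\in[a,b].
\]
This is a multiple of a Faber--Schauder function. Similarly, $\E[A_{t_0,t_1}]$
is affine on each half of $[0,T]$. For $t\in\{a,c,b\}$ we have
$I_t=\sum_{k\le n}\E[A_{t_k,t_{k+1}}]$, and the terms with $k<n$ are affine on
$[a,b]$. Therefore
\[
I_c=\tfrac12(I_a+I_b)+\tfrac12(A_{a,c}-A_{c,b}).
\]
In other words, the remainder $A-\delta I$ takes the same value on the two
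halves of $[a,b]$. This equal splitting is the rule behind the recursive
constructions of \cite{LV07,TZ20}. So the function $I$ is a familiar one. The
simplification comes from writing it as an average, which allows the remainder
to be estimated directly at an arbitrary pair of times.

\begin{thebibliography}{Gub04}

\bibitem[Bar96]{Bar96}
Y.~Bartal, \emph{Probabilistic approximation of metric spaces and its
algorithmic applications}, Proc. 37th IEEE Symposium on Foundations of Computer
Science (1996), 184--193.

\bibitem[BZ22]{BZ22}
L.~Broux and L.~Zambotti, \emph{The Sewing lemma for $0<\gamma\le1$},
J. Funct. Anal. \textbf{283} (2022), 109644. Statement numbers refer to
arXiv:2110.06928.

\bibitem[CF26]{CF26}
I.~Chevyrev and E.~Ferrucci, \emph{Locality of rough path lifts},
arXiv:2606.21049 (2026).

\bibitem[CZ20]{CZ20}
F.~Caravenna and L.~Zambotti, \emph{Hairer's reconstruction theorem without
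regularity structures}, EMS Surv. Math. Sci. \textbf{7} (2020), 207--251.

\bibitem[FP06]{FP06}
D.~Feyel and A.~de La Pradelle, \emph{Curvilinear integrals along enriched
paths}, Electron. J. Probab. \textbf{11} (2006), 860--892.

\bibitem[GJ82]{GJ82}
J.~B. Garnett and P.~W. Jones, \emph{BMO from dyadic BMO}, Pacific J. Math.
\textbf{99} (1982), 351--371.

\bibitem[GN13]{GN13}
J.~Gonz\'alez Llorente and A.~Nicolau, \emph{Oscillation of H\"older continuous
functions}, arXiv:1301.4671 (2013).

\bibitem[Gub04]{Gub04}
M.~Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. \textbf{216}
(2004), 86--140.

\bibitem[Hai14]{Hai14}
M.~Hairer, \emph{A theory of regularity structures}, Invent. Math. \textbf{198}
(2014), 269--504.

\bibitem[LG26]{LG26}
N.~Li and X.~Gao, \emph{A low-regularity semigroup Sewing lemma via quotient
structures}, arXiv:2606.16164 (2026).

\bibitem[LN05]{LN05}
J.~R. Lee and A.~Naor, \emph{Extending Lipschitz functions via random metric
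partitions}, Invent. Math. \textbf{160} (2005), 59--95.

\bibitem[LV07]{LV07}
T.~Lyons and N.~Victoir, \emph{An extension theorem to rough paths}, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 835--847.

\bibitem[Lyo98]{Lyo98}
T.~Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat.
Iberoamericana \textbf{14} (1998), 215--310.

\bibitem[TZ20]{TZ20}
N.~Tapia and L.~Zambotti, \emph{The geometry of the space of branched rough
paths}, Proc. Lond. Math. Soc. \textbf{121} (2020), 220--251.

\bibitem[You36]{You36}
L.~C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes
integration}, Acta Math. \textbf{67} (1936), 251--282.

\end{thebibliography}

\end{document}
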